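\documentclass[12pt]{amsart}
\usepackage{amssymb, mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HH}{\widehat{H}^0}
\newcommand{\xref}[1]{{\rm\ref{#1}}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}

\title[On the Bogomolov--Prokhorov formula]
{On the Bogomolov--Prokhorov formula for plane Cremona transformations of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bogomolov and Prokhorov for
$H^1(G,\Pic(X))$, where $G$ is a group of prime order acting on a rational
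surface $X$. It uses no classification, equivariant minimal models,
spectral sequences or Brauer groups.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, the ground field $\Bbbk$ is algebraically closed and has
characteristic zero. A finite subgroup $G$ of the plane Cremona group
$\Cr_2(\Bbbk)$ can be realized as a group of automorphisms of a non-singular
projective rational surface $X$. F.~Bogomolov and Yu.~Prokhorov \cite{BP}
used the group $H^1(G,\Pic(X))$ as an obstruction to stable linearizability
of $G$. Their main result computes it from the fixed locus.

\begin{mtheorem}{\bf Theorem (\cite[Theorem 1.1]{BP}).}\label{theorem-main}
Let $X$ be a non-singular projective rational surface and let $G$ be a group
of automorphisms of $X$ of prime order $p$. If the fixed locus $X^G$ contains
an irreducible curve $C$ of genus $g>0$, then
\[
H^1(G,\Pic(X))\simeq(\ZZ/p\ZZ)^{2g}.
\]
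\end{mtheorem}

The proof in \cite{BP} passes to a $G$-minimal model and checks the six cases
of the classification of Cremona transformations of prime order
\cite{BB00}, \cite{dF}, \cite{BB04}.
Uniform proofs of more general formulas are also known.
E.~Shinder \cite{Sh} identifies the left-hand side with $H^3_G(X,\ZZ)$ by a
spectral sequence, and computes that group from the cohomology of $X/G$ and of
the links of its singular points.
A.~Kresch and Yu.~Tschinkel \cite{KT} use the Brauer group of the stack
$[X/G]$, a resolution of $X/G$ and the Artin--Mumford sequence.
Much earlier, A.~Edmonds \cite[Proposition 2.4]{Ed} had shown by equivariant
cohomology that, for an orientation-preserving locally linear action of
$\ZZ/p\ZZ$ with fixed points on a closed simply connected $4$-manifold, the
number of cyclotomic summands of $H^2$ is the first Betti number modulo $p$ of
the fixed locus.
These three results give a sum over all the fixed curves. To deduce
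Theorem \ref{theorem-main} one must also know that $C$ is the only irrational
one, which is usually read off from the minimal models.

We prove both facts directly. Two irrational fixed curves would give two
invariant $2$-forms whose product is a non-zero section of $2K_X$
(Lemma \ref{lemma-unique}). And once a fixed point is deleted, $X$ has reduced
homology in degree $2$ only, so the formula can be read from three exact
sequences of simplicial chains (Lemma \ref{lemma-chains}).
There is no division into cases, the quotient $X/G$ does not appear, and
isolated fixed points need no separate treatment.

Both arguments have classical sources. Discarding free orbits of simplices is
the basic idea of Smith theory, and doing so by means of Tate cohomology is
due to R.~Swan \cite{Sw}. Deleting a fixed point is also a familiar device
there. Lemma \ref{lemma-chains} is thus an elementary route to the formula of
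Edmonds and Shinder, whose work is the closest to ours.
The study of a fixed curve $C$ through the adjoint system $|K_X+C|$ goes back
to G.~Castelnuovo; see \cite{DJS} for a modern use of this system.
The statement of Lemma \ref{lemma-unique} is well known, but we have not found
the proof given here in the literature.

\section{Preliminaries}
We collect the standard facts that will be used. Let $X$, $G$, $C$ be as in
Theorem \ref{theorem-main} and let $\delta$ generate $G$. Homology has integer
coefficients unless others are shown.

\begin{say}{\bf Rational surfaces.}\label{rational}
Since $X$ is rational,
\begin{equation}\label{vanishing}
H^0(X,K_X)=H^1(X,K_X)=H^0(X,2K_X)=0,
\end{equation}
and $X$ is joined to $\PP^2$ by a chain of blow-ups and blow-downs of points.
This chain, $\delta$ and $C$ are defined over a countable algebraically closed
subfield $\Bbbk_0\subset\Bbbk$, which embeds in $\CC$. Extending scalars from
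$\Bbbk_0$ to $\Bbbk$ or to $\CC$ does not change the Picard group: this is true
for $\PP^2$, and a blow-up adds a summand $\ZZ$ over each field. The
identifications are $G$-equivariant, so from now on we take $\Bbbk=\CC$.
The same chain shows that
\begin{equation}\label{homology}
H_1(X)=H_3(X)=0,\qquad \Pic(X)\simeq H_2(X).
\end{equation}
The last isomorphism sends a divisor to its homology class, so it is
$G$-equivariant.
\end{say}

\begin{say}{\bf The fixed locus.}\label{fixed}
Near a fixed point, $\delta$ is linear in suitable holomorphic coordinates
(Cartan's lemma), and it is not the identity. Hence $X^G$ is a disjoint union
of points and non-singular curves, and at each point of a fixed curve the
differential of $\delta$ has eigenvalues $1$ and $\zeta\ne1$.

A compact smooth manifold with a smooth action of a finite group has a
triangulation for which the action is simplicial \cite{Il}. We fix the
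barycentric subdivision of such a triangulation of $X$. Then an element of $G$
that preserves a simplex fixes it point-wise. So $X^G$ is a subcomplex and,
$p$ being prime, $G$ permutes the remaining simplices freely.
\end{say}

\begin{say}{\bf Cohomology of cyclic groups}
(see \cite[Ch.~VIII, \S4]{Se}){\bf .}\label{cyclic}
Put $N:=1+\delta+\cdots+\delta^{p-1}$. For a $G$-module $A$ one has
\[
\HH(G,A)=A^G/NA,\qquad H^1(G,A)=\ker(N|_A)/(\delta-1)A.
\]
Both groups vanish if $A$ is free over $\ZZ[G]$. If $A$ is torsion free and
the action is trivial, they are $A/pA$ and $0$, respectively.
An exact sequence $0\to A'\to A\to A''\to0$ yields a periodic exact sequence
\begin{equation}\label{hexagon}
\begin{split}
\cdots\to H^1(G,A'')\to\HH(G,A')&\to\HH(G,A)\to\HH(G,A'')\\
\to H^1(G,A')&\to H^1(G,A)\to H^1(G,A'')\to\cdots.
\end{split}
\end{equation}
\end{say}

\section{Proof of Theorem \xref{theorem-main}}

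\begin{mtheorem}{\bf Lemma.}\label{lemma-unique}
The locus $X^G$ contains at most one irreducible curve of positive genus.
\end{mtheorem}

\begin{proof}
Suppose that $C_1\neq C_2$ are two such curves. They are non-singular and
disjoint by \ref{fixed}. The residue sequence
\[
0\longrightarrow\OOO_X(K_X)\longrightarrow\OOO_X(K_X+C_1)
\longrightarrow\OOO_{C_1}(K_{C_1})\longrightarrow0
\]
and \eqref{vanishing} give a $G$-equivariant isomorphism
$H^0(X,K_X+C_1)\simeq H^0(C_1,K_{C_1})$. The latter space is non-zero and $G$
acts on it trivially. Thus there is a $G$-invariant rational $2$-form
$\omega_1\ne0$ with $\dv(\omega_1)\ge-C_1$.
At any point $y\in C_2$ this form is regular, and its invariance gives
$\omega_1(y)=\zeta\,\omega_1(y)$ with $\zeta\ne1$, by \ref{fixed}.
So $\omega_1$ vanishes along $C_2$. Exchanging the two curves produces a second
form $\omega_2$, and
\[
\dv(\omega_1)\ge C_2-C_1,\qquad \dv(\omega_2)\ge C_1-C_2.
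\]
The sum of these two canonical divisors is effective, contrary to
\eqref{vanishing}.
\end{proof}

\begin{mtheorem}{\bf Lemma.}\label{lemma-chains}
Let $G$ act simplicially on a finite connected complex $M$ of dimension at
most $4$ with $H_1(M)=H_3(M)=H_4(M)=0$. Assume that $F:=M^G$ is a non-empty
subcomplex of dimension at most $2$ and that $G$ permutes the other simplices
freely. Then
\[
H^1(G,H_2(M))\simeq H_1(F,\ZZ/p\ZZ).
\]
\end{mtheorem}

\begin{proof}
Choose a vertex $v\in F$. Let $L_\bullet$ be the simplicial chain complex of
the pair $(M,v)$ and let $L'_\bullet\subset L_\bullet$ be that of $(F,v)$.
Each $L_i$ is the direct sum of the trivial module $L_i'$ and a free
$\ZZ[G]$-module. Hence, by \ref{cyclic},
\begin{equation}\label{chains}
H^1(G,L_i)=0,\qquad \HH(G,L_i)=L'_i/pL'_i.
\end{equation}
The second identification is induced by the inclusion
$L'_\bullet\subset L_\bullet$, so it commutes with the boundary maps $\partial$.

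Let $Z_i\subset L_i$ be the module of cycles. The homology of $L_\bullet$ is
$H_2(M)$ in degree $2$ and zero in all other degrees. This gives exact sequences
\begin{gather}
0\longrightarrow Z_1\longrightarrow L_1\longrightarrow L_0
\longrightarrow0,\label{seq-1}\\
0\longrightarrow Z_2\longrightarrow L_2\longrightarrow Z_1
\longrightarrow0,\label{seq-2}\\
0\longrightarrow L_4\longrightarrow L_3\longrightarrow Z_2
\longrightarrow H_2(M)\longrightarrow0.\label{seq-3}
\end{gather}
By \eqref{hexagon} and \eqref{chains}, the sequences \eqref{seq-1} and
\eqref{seq-2} yield exact sequences
\begin{gather*}
0\longrightarrow\HH(G,Z_1)\longrightarrow L_1'/pL_1'
\overset{\partial}{\longrightarrow}L_0'/pL_0',\\
L_2'/pL_2'\overset{\partial}{\longrightarrow}\HH(G,Z_1)
\longrightarrow H^1(G,Z_2)\longrightarrow0.
\end{gather*}
Thus $\HH(G,Z_1)$ is the group of $1$-cycles of $L'_\bullet/pL'_\bullet$, and
$H^1(G,Z_2)$ is its quotient by the boundaries. This quotient is
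$H_1(F,\ZZ/p\ZZ)$, since the base point does not affect $H_1$.

Finally, $L_3$ and $L_4$ are free over $\ZZ[G]$ because $\dim F\le2$.
By \eqref{hexagon}, both $\HH$ and $H^1$ vanish for the module
$L_3/\partial L_4$. So \eqref{seq-3} gives
$H^1(G,Z_2)\simeq H^1(G,H_2(M))$.
\end{proof}

\begin{proof}[Proof of Theorem \xref{theorem-main}]
Choose a vertex $x\in C$ and let $M\subset X$ be the $G$-invariant subcomplex
formed by the simplices not containing $x$. Pushing radially away from $x$
inside its star, we see that $M$ is a deformation retract of $X\setminus\{x\}$
and $M^G$ is a deformation retract of $X^G\setminus\{x\}$.

Since $X$ is a closed connected oriented $4$-manifold,
$H_i(X,X\setminus\{x\})=0$ for $i\ne4$, and
$H_4(X)\to H_4(X,X\setminus\{x\})$ is bijective. Therefore $H_4(M)=0$, and the
inclusion induces isomorphisms of $G$-modules $H_i(M)\simeq H_i(X)$ for
$i\le3$. In view of \eqref{homology} and \ref{fixed},
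Lemma \ref{lemma-chains} applies and gives
\[
H^1(G,\Pic(X))\simeq H_1(X^G\setminus\{x\},\ZZ/p\ZZ).
\]
By Lemma \ref{lemma-unique}, the components of $X^G$ other than $C$ are points
and $2$-spheres, which contribute nothing. The remaining component
$C\setminus\{x\}$ is homotopy equivalent to a wedge of $2g$ circles. Hence the
right-hand side is $(\ZZ/p\ZZ)^{2g}$.
\end{proof}

\begin{say}{\bf Remark.}
The primality of $p$ was used only to ensure that $G$ acts freely outside
$X^G$. So the proof applies unchanged to a cyclic group of any order $p\ge2$
with this property, which is the hypothesis on stabilizers made in \cite{Sh}.
\end{say}

\end{document}
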